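\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{step}{Step}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
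\newcommand{\fm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\e}{\varepsilon}
\newcommand{\ifbra}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Regular sequences, Mahler equations, and generalised polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byszewski and Konieczny conjectured, and Konieczny proved, that an automatic generalised polynomial is ultimately periodic. They also asked whether a regular generalised polynomial is ultimately a quasi-polynomial. We show that it is, and prove two stronger statements.

Let $f$ be a generalised polynomial which is not ultimately a quasi-polynomial, and let $F$ be its generating series. Then $1$ and the series $F^{(j)}(z^m)$, $j\geq0$, $m\geq1$, are linearly independent over $\CC(z)$. Moreover, for every $k\geq2$, no Noetherian ring of sequences contains the $k$-kernel of $f$.
\end{abstract}

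\maketitle

\section*{Introduction}

A generalised polynomial is a sequence, such as $n\lfloor\sqrt2n\lfloor\sqrt3n\rfloor\rfloor$, built from ordinary polynomials by sums, products and integer parts. This paper asks when such a sequence can also be defined by a recursion on the digits of $n$. The obvious examples are the \emph{quasi-polynomials} $\sum_j c_j(n)n^j$, where the $c_j$ are periodic, and the sequences which are \emph{ultimately} quasi-polynomials, that is, differ from one in finitely many places.

Allouche and Shallit \cite[Theorem 6.2]{AS03} showed that $\lfloor\alpha n+\beta\rfloor$ is $k$-regular only for rational $\alpha$. Byszewski and Konieczny \cite{BK16} (published as \cite{BK18,BK20}) extended this to integer parts of polynomials. They conjectured that every automatic generalised polynomial is ultimately periodic, and proved this up to an exceptional set of polylogarithmic growth. They also reduced the conjecture to showing that the powers of $k$ do not form a generalised polynomial set, which was done by Konieczny \cite{Kon22}. See \cite{AK23} for a survey.

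That theorem concerns sequences with finitely many values. The corresponding problem for unbounded sequences is \cite[Question 6]{BK16}: is a regular generalised polynomial ultimately a quasi-polynomial? To our knowledge this has remained open. Reduction modulo integers does not decide it. If $E$ is a sufficiently thin infinite set of factorials, then $n\cdot1_E(n)$ is a generalised polynomial by \cite[Theorem C]{BK18}, and it is ultimately zero modulo every integer.

The generating series $F$ of a $k$-regular sequence satisfies a \emph{Mahler equation} $\sum_{i=0}^d p_i(z)F(z^{k^i})=0$, with polynomials $p_i$ not all zero \cite{Bec94}. Our main result rules out these equations, as well as those which mix several bases and derivatives.

\begin{alphatheorem}\label{thm:A}
Let $f\colon\N_0\to\CC$ be a generalised polynomial which is not ultimately a quasi-polynomial, and let $F(z)=\sum_{n\geq0}f(n)z^n$. Then the series
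$$1\quad\text{and}\quad F^{(j)}(z^m)\qquad(j\geq0,\ m\geq1)$$
are linearly independent over $\CC(z)$.

In particular, a generalised polynomial is $k$-regular if and only if its generating series satisfies a Mahler equation, and if and only if it is ultimately a quasi-polynomial.
\end{alphatheorem}

Regularity can also be relaxed in a non-linear direction. A sequence is automatic when its kernel is finite, and regular when its kernel spans a finite-dimensional space. The next theorem applies whenever the kernel lies in a finitely generated algebra.

\begin{alphatheorem}\label{thm:B}
Let $f\colon\N_0\to\CC$ be a generalised polynomial and let $k\geq2$. If the $k$-kernel of $f$ is contained in a Noetherian subring of $\CC^{\N_0}$, with termwise operations, then $f$ is ultimately a quasi-polynomial.
\end{alphatheorem}

As in \cite{BK16}, we first obtain the conclusion outside a set of density zero, and then study the exceptional set. The structure theory of automatic sets used in \cite{BK16} is not available here. All we know about the exceptional set is that each of its elements is close to a multiple of a smaller one, with boundedly many possible ratios. This turns out to be enough.

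\begin{alphatheorem}\label{thm:C}
Let $E\subset\N_0$ be a generalised polynomial set of density zero. Let $R$ be a finite set of rational numbers greater than $1$, and let $C\geq0$. Suppose that for every sufficiently large $n\in E$ there are $n'\in E$ and $r\in R$ with $|n-rn'|\leq C$. Then $E$ is finite.
\end{alphatheorem}

Rationality is essential, since the Fibonacci numbers form a generalised polynomial set \cite{BK16}. The case $R=\{k\}$, $C=0$ already implies Konieczny's result that the powers of $k$ do not.

The hardest part of the proof is Theorem \ref{thm:chains}. It says that if a generalised polynomial set passes near a chain of $T$ numbers with consecutive ratios in $R$, then it passes near an arithmetic progression of length $e^{cT}$. Its closest predecessor is \cite[Theorem A]{Kon22}: a generalised polynomial set containing all powers of $k$ contains $mk^n$ for many $m$ and suitable $n$. We do not use that theorem, but we borrow its idea of studying algebraic sets under generalised $\times k$ maps. We combine this with a separation of variables in the spirit of \cite[Section 4]{BK16}. The other main input is the theorem of Byszewski and Konieczny on IPS sets, quoted as Theorem \ref{thm:IPS}.

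\section{Definitions}

\subsection*{Notation}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For real $x$, the fractional part is $\{x\}$ and the distance to $\Z$ is $\|x\|$. For a vector, $|x|$ is the maximum norm. The symbol $\ifbra{\cdot}$ is $1$ or $0$ according as the enclosed statement is true or false.

A subset of $\N_0$ is \emph{sparse} if it has upper Banach density zero. A property holds for \emph{almost all} $n$ if it holds for all $n\in\N_0$ outside a sparse set. We write $u\simeq v$ if $u(n)=v(n)$ for almost all $n$.

\begin{definition}
The real \emph{generalised polynomials} form the smallest ring of functions $\Z\to\R$ which contains $\R[n]$ and is closed under $u\mapsto\lfloor u\rfloor$. A complex sequence is a generalised polynomial if its real and imaginary parts are. We use the same name for restrictions to $\N_0$, and extend these to $\Z$ when convenient. A set $E\subset\N_0$ is \emph{generalised polynomial} if $\ifbra{n\in E}$ is.
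\end{definition}

Generalised polynomial sets form a Boolean algebra, which contains the zero set of every generalised polynomial \cite[Section 3]{BK16}.

\subsection*{Regular sequences}
The \emph{$k$-kernel} of $f\colon\N_0\to\CC$ is the set of sequences $n\mapsto f(k^ln+j)$ with $l\geq0$ and $0\leq j<k^l$. We call $f$ \emph{$k$-regular} if its $k$-kernel spans a finite-dimensional complex vector space. This includes the sequences that are regular over $\Z$ in the sense of \cite{AS92}. A sequence which is ultimately a quasi-polynomial is $k$-regular for every $k$.

\subsection*{Generalised polynomials and nilmanifolds}
By a \emph{nilpotent group} we mean a nilpotent Lie algebra $G=\R^d$ with rational structure constants, equipped with the Baker--Campbell--Hausdorff product. The product is polynomial over $\Q$, the identity is $0$, and one-parameter subgroups are given by $a^\xi=\xi a$. The standard basis is $\be_1,\dots,\be_d$.

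A \emph{lattice} is a discrete cocompact subgroup $\Gamma\subset\Q^d$. We use the following standard facts \cite[Chapter 5]{CG90}. Any two lattices are commensurable. For sufficiently divisible $Q$, the set $Q\Z^d$ is a lattice contained in $\Gamma$. There is a bounded semialgebraic fundamental domain $K$, so that each $g\in G$ is uniquely $\{g\}[g]$ with $\{g\}\in K$ and $[g]\in\Gamma$.

\begin{definition}
A function $\varphi\colon G\to\CC$ is \emph{admissible} if it is right invariant under some lattice, and every bounded box splits into finitely many semialgebraic sets on which $\varphi$ is a polynomial. A sequence is \emph{admissible} if it has the form $\varphi(a^n)$ for some $G$, some $a\in G$ and some admissible $\varphi$.
\end{definition}

Admissible sequences are bounded. Taking products of groups, we see that they form an algebra. The next lemma is a form of the Bergelson--Leibman theorem \cite[Theorem A]{BL07}. We prove it because we need connected groups.

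\begin{lemma}\label{lem:BL}
Every generalised polynomial $u$ is a finite sum $\sum_jn^jb_j(n)$ with admissible $b_j$. Moreover, $\ifbra{u(n)=0}$ is admissible.
\end{lemma}

\begin{proof}
We may work with real sequences. The sums in question form a ring containing $\R[n]$. For the first claim it therefore suffices to show that $\{u\}$ is admissible when $u(n)=\sum_jn^j\varphi_j(a^n)$, with admissible $\Gamma$-invariant functions $\varphi_j$.

Replace $G,\Gamma,K,a$ by $\R\times G$, $\Z\times\Gamma$, $[0,1)\times K$, $(1,a)$. Then $n$ is the first coordinate of $[a^n]$, so both $n$ and $\{a^n\}=a^n[a^n]^{-1}$ are polynomial functions of $[a^n]$. Split $K$ into semialgebraic pieces $K_i$ on which all $\varphi_j$ are polynomial. There are polynomials $p_i$ with $u(n)=p_i([a^n])$ whenever $\{a^n\}\in K_i$. Since $\ifbra{\{a^n\}\in K_i}$ is admissible, it remains to treat $\{p([a^n])\}$ for one polynomial $p$.

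Let $V$ be a finite-dimensional space of polynomials on $G$, defined over $\Q$, which contains $p$ and is stable under $w\mapsto w^g$, where $w^g(x)=w(xg^{-1})$. With the product $(g,w)(g',w')=(gg',w^{g'}+w')$, the set $G\times V$ is a unipotent group over $\Q$. In exponential coordinates it is a nilpotent group in our sense. The pairs $(\gamma,w)$ with $\gamma\in\Gamma$ and $w(\Gamma)\subset\Z$ form a lattice. The function $\varphi(g,w)=\{w([g])\}$ is invariant under this lattice, and is admissible. Finally, with $x=(0,p)$,
$$\{p([a^n])\}=\varphi\big((a,0)^nx\big)=\varphi\big(x\,(x^{-1}(a,0)x)^n\big),$$
and a left translate of an admissible function is admissible.

For the second claim, choose $\theta\in\R$ such that $\theta u(n)\notin\Z$ whenever $u(n)\neq0$. Then $\ifbra{u(n)=0}=\ifbra{\{\theta u(n)\}=0}$, which is admissible.
\end{proof}

We next arrange for the group to carry dilations.

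\begin{lemma}\label{lem:graded}
Finitely many admissible sequences $b_j$ can be written as $b_j(n)=\varphi_j(a^n)$, with admissible $\varphi_j$, in such a way that:
\begin{enumerate}
\item there are integer weights $1=w_1=\dots=w_l<w_{l+1}\leq\dots\leq w_d$ such that the maps $\delta_\lambda(x)=(\lambda^{w_i}x_i)_i$, $\lambda\neq0$, are automorphisms of $G$, and $[G,G]$ is spanned by $\be_{l+1},\dots,\be_d$;
\item all $\varphi_j$ are invariant under a lattice $\Gamma=Q\Z^d$ with $Q\in\N$;
\item $a=(\alpha_1,\dots,\alpha_l,0,\dots,0)$, where $\alpha_1=1$ and the $\alpha_i$ are linearly independent over $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent all the sequences using one element $a'$ of one group $G'$. Write $a'=\sum_{i=1}^l\alpha_iZ_i$ with rational vectors $Z_i$ and numbers $\alpha_i$ as in (3). Let $G$ be the free nilpotent Lie algebra on $\be_1,\dots,\be_l$ of the same step as $G'$, graded by degree. Pull the functions back by the homomorphism $\be_i\mapsto Z_i$, and take $Q$ sufficiently divisible.
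\end{proof}

We call this a \emph{graded model}. In a graded model,
$$\delta_\lambda(a^\xi)=a^{\lambda\xi},\qquad\delta_m(\Gamma)\subset\Gamma\quad(m\in\N).$$
The first coordinate $\chi\colon G\to\R$ is a homomorphism with $\chi(a^\xi)=\xi$. Put $G_j=\chi^{-1}(j)$ and $G_\Z=\chi^{-1}(\Z)$, and give these hyperplanes Lebesgue measure.

Let $\Gamma'\subset\Gamma$ be a lattice. By (3), the flow $x\mapsto a^\xi x$ is ergodic on the torus $G/[G,G]\Gamma'$. By the classical theory of nilflows \cite[Chapters IV and V]{AGH63} (see also \cite{Par69}), it is then uniquely ergodic on $G/\Gamma'$, and its eigenfunctions are multiples of characters of that torus. This flow is the suspension of the map $x\mapsto ax$ on $G_\Z/\Gamma'$. Hence that map is uniquely ergodic, and its eigenfunctions are multiples of functions $e^{2\pi i\eta(x)}$ with $\eta$ a real linear form.

In particular, the orbit $a^n\Gamma'$ visits each Jordan measurable subset of $G_\Z/\Gamma'$ with frequency equal to its normalised measure, uniformly over long intervals. Thus, for admissible $\varphi$,
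\begin{equation}\label{eq:ae}
\varphi(a^n)\simeq0\iff\varphi(a^n)\to0\text{ outside a sparse set}\iff\varphi=0\text{ a.e.\ on }G_\Z.
\end{equation}
It also follows that a generalised polynomial set of density zero is sparse.

\subsection*{Recurrence}
The following lemma is of a well-known type; compare \cite{GT10,LSS24}.

\begin{lemma}\label{lem:rec}
Fix a graded model and $s\in\N$. There is a constant $C$ with the following property. Let $g\colon\R\to G$ be a polynomial map of degree at most $s$ with $g(0)=0$, and let $N\geq2$. Then there are an integer $1\leq q\leq N^C$ and a polynomial map $u\colon\R\to G$ of degree at most $C$ such that
$$g(qn)\Gamma=u(n)\Gamma\quad\text{and}\quad|u(n)|\leq1/N\qquad\text{for all integers }0\leq n\leq N.$$
\end{lemma}

\begin{proof}
By Vinogradov's theorem (see \cite{Sch77}), for all $\theta\in\R$, $j\in\N$ and $N\geq2$ there is $1\leq q\leq N^{O_j(1)}$ with $\|\theta q^j\|\leq1/N$. Apply this for $j=1,\dots,s$ in turn, demanding a much higher power of $1/N$ at each stage than at the next, and multiply the integers obtained. For any $\theta_1,\dots,\theta_s$ this gives $q\leq N^{O_s(1)}$ with $\|\theta_jq^j\|\leq1/N$ for all $j$.

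The span $G^{(i)}$ of $\be_i,\dots,\be_d$ is a subgroup on which the $i$-th coordinate is additive. We prove the lemma for maps into $G^{(i)}$, and all $s$, by downward induction on $i$. The case $i=d+1$ is trivial. Let $N_1=N^{A_1}$ and $N_2=N^{A_2}$, with constants $A_1,A_2$ to be chosen.

There is $q_1\leq N_1^{O(1)}$ such that the $i$-th coordinate of $g(q_1n)$ is $Qp(n)+\e(n)$. Here $p$ and $\e$ are polynomials of degree at most $s$ without constant terms, $p$ has integer coefficients, and the coefficients of $\e$ are $O(1/N_1)$. Write
$$g(q_1n)=(\e(n)\be_i)\cdot g_1(n)\cdot(Qp(n)\be_i).$$
Then $g_1$ is a polynomial map of bounded degree into $G^{(i+1)}$ with $g_1(0)=0$. The inductive hypothesis for $g_1$ and $N_2$ gives $q_2\leq N_2^{O(1)}$ and a map $u_1$. Put $q=q_1q_2$ and $u(n)=(\e(q_2n)\be_i)\cdot u_1(n)$. It remains to take first $A_2$ and then $A_1$ large enough.
\end{proof}

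\section{Density 1 results}

\subsection*{Linear equations}
Define operators on sequences by
$$Sf(n)=f(n-1),\qquad\Theta f(n)=nf(n),\qquad U_mf(n)=\begin{cases}f(n/m)&\text{if }m\mid n,\\0&\text{otherwise.}\end{cases}$$
On generating series they correspond, up to polynomials, to multiplication by $z$, to $z\,d/dz$, and to the substitution $z\mapsto z^m$. They respect $\simeq$ and satisfy $U_mS=S^mU_m$ and $U_mU_{m'}=U_{mm'}$. On functions in a graded model we put $S\varphi(g)=\varphi(a^{-1}g)$.

\begin{lemma}\label{lem:linrec}
Let $b$ be admissible, and suppose that $q(S)b\simeq0$ for a non-zero polynomial $q$. Then $b\simeq c$ for a periodic sequence $c$.
\end{lemma}

\begin{proof}
Write $b(n)=\varphi(a^n)$ in a graded model. By \eqref{eq:ae}, $q(S)\varphi=0$ in $L^2(G_\Z/\Gamma)$. Since $S$ is unitary, $\varphi$ is a finite sum of eigenfunctions. On each hyperplane $G_j$ it therefore agrees a.e.\ with a trigonometric polynomial. It also agrees with an ordinary polynomial on some ball in $G_j$. By analytic continuation the trigonometric polynomial equals this ordinary polynomial, and being bounded it is a constant $c(j)$. We have $c(j+Q)=c(j)$, and $b\simeq c$ by \eqref{eq:ae}.
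\end{proof}

\begin{proposition}\label{prop:bounded}
Let $b$ be admissible. Suppose that $\sum_{m=1}^{\mu}p_m(S)U_mb\simeq0$, where the $p_m$ are polynomials and $p_\mu\neq0$. Then $b\simeq c$ for a periodic sequence $c$.
\end{proposition}

\begin{proof}
Applying $U_u$ gives
$$p_\mu(S^u)U_{u\mu}b\simeq-\sum_{m<\mu}p_m(S^u)U_{um}b\qquad(u\in\N).$$
Let $\cM_l$ be the set of products of $l$ positive integers smaller than $\mu$. By induction on $l\geq1$, there are polynomials $q\neq0$ and $q_m$ such that
\begin{equation}\label{eq:iterated}
q(S)U_Mb\simeq\sum_{m\in\cM_l}q_m(S)U_mb,\qquad M=\mu^l.
\end{equation}
Write $b(n)=\varphi(a^n)$ in a graded model. The elements of $\cM_l$ have sum at most $(l+1)^\mu(\mu-1)^l$, so we can fix $l$ with
\begin{equation}\label{eq:small}
Q\sum_{m\in\cM_l}m<M.
\end{equation}

Put $\varphi_m(g)=\ifbra{\chi(g)\in m\Z}\,\varphi(\delta_{1/m}g)$. This function is admissible and invariant under $\delta_m(\Gamma)$, and $\varphi_m(a^n)=U_mb(n)$. By \eqref{eq:ae} and \eqref{eq:iterated},
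$$q(S)\varphi_M=\sum_{m\in\cM_l}q_m(S)\varphi_m\qquad\text{a.e.\ on }G_\Z.$$
Let $\tau$ be right translation by $\gamma=Q\be_1$. It commutes with $S$. Since $\gamma^m=\delta_m(\gamma)$, we have $\tau^m\varphi_m=\varphi_m$. Hence the admissible function
$$\psi=\prod_{m\in\cM_l}(1-\tau^m)\,\varphi_M$$
satisfies $q(S)\psi=0$ a.e. By Lemma \ref{lem:linrec}, $\psi(a^n)$ agrees with a periodic sequence for almost all $n$.

By \eqref{eq:small}, $\psi-\varphi_M$ is a linear combination of functions $\tau^j\varphi_M$ with $0<jQ<M$. These vanish at $a^{Mn}$, because $\chi(a^{Mn}\gamma^j)=Mn+jQ\notin M\Z$. Thus $b(n)=\psi(a^{Mn})$, and the claim follows.
\end{proof}

By a \emph{Mahler differential operator} we mean a finite sum
$$\cL=\sum_{m\geq1,\,j\geq0}p_{m,j}(S)U_m\Theta^j$$
in which the polynomials $p_{m,j}$ are not all zero. If $f_0$ is a quasi-polynomial, then so is $\cL f_0$. Hence $q(S)\cL f_0=0$ for some polynomial $q\neq0$, and $q(S)\cL$ is again a Mahler differential operator. We can therefore subtract a quasi-polynomial from a solution, at the cost of changing the operator.

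\begin{theorem}\label{thm:dense}
Let $f$ be a generalised polynomial with $\cL f\simeq0$ for a Mahler differential operator $\cL$. Then $f\simeq f_0$ for a quasi-polynomial $f_0$.
\end{theorem}

\begin{proof}
We have $f\simeq\sum_{i=0}^Dn^ib_i$ with admissible $b_i$. We use induction on $D$, the case of an empty sum being trivial. Let $j$ be the largest index for which some $p_{m,j}$ is non-zero. Dividing $\cL f(n)$ by $n^{D+j}$ gives
$$\sum_mm^{-D-j}p_{m,j}(S)U_mb_D(n)=O(1/n)\qquad\text{for almost all }n.$$
The left side is admissible, as we saw in the preceding proof. By \eqref{eq:ae} it vanishes for almost all $n$. Proposition \ref{prop:bounded} gives a periodic $c\simeq b_D$, and the inductive hypothesis applies to $f-n^Dc$.
\end{proof}

\subsection*{Noetherian kernels}

\begin{proposition}\label{prop:noeth}
Under the hypotheses of Theorem \ref{thm:B}, $f\simeq f_0$ for a quasi-polynomial $f_0$.
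\end{proposition}

\begin{proof}
Let $\cR$ be the Noetherian ring. Write $f(n)=\sum_in^i\varphi_i(a^n)$ in a graded model, and fix $0\leq j<Q$. By Theorem \ref{thm:dense}, it suffices to show that $n\mapsto f(Qn+j)$ satisfies a non-trivial linear recurrence for almost all $n$.

We first find a recurrence valid on a set which is not sparse. Choose a ball $W\subset G_j$ on which all $\varphi_i$ are polynomial, and let $W'$ be the concentric ball of half the radius. The integers $n$ with $a^n\in W'\Gamma$ have positive density and lie in $j+Q\Z$. For such $n$, take $x\in W'$ with $x\Gamma=a^n\Gamma$. Apply Lemma \ref{lem:rec} to $t\mapsto x^{-1}a^{Qt}x$, with $N$ large and independent of $n$. We get $q\leq N^C$ and $u$ such that
$$a^{n+Qqt}\Gamma=xu(t)\Gamma\qquad(0\leq t\leq N).$$
The point $xu(t)$ is close to $x$ and has an integer first coordinate, so it lies in $W$. Hence $f(n+Qqt)$ is a polynomial in $t$ in this range, of degree less than some $D$ independent of $n$ and $N$. We may assume $N\geq D$. By the pigeonhole principle there is a single $q$ such that
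$$h(n)=\sum_{t=0}^D(-1)^t\binom Dt f(n+Qqt)$$
vanishes on a subset of $j+Q\N_0$ which is not sparse.

Write $h(n)=\sum_in^i\psi_i(a^n)$ with admissible $\Gamma$-invariant $\psi_i$, and let $Z$ be their common zero set. If $h(n)=0$ and $a^n\notin Z$, then $0<|\psi_i(a^n)|=O(1/n)$ for some $i$. The measure of $\{0<|\psi_i|<\e\}$ tends to $0$ with $\e$. So for almost all $n$ we have $h(n)=0$ if and only if $a^n\in Z$. In particular, $Z\cap G_j$ has non-empty interior in $G_j$. It remains to show that $G_j\setminus Z$ is null. Suppose it is not, so that it too has non-empty interior.

For large $l$, the sequence $h_l(n)=h(k^ln+j)$ belongs to $\cR$. For almost all multiples $n$ of $Q$, it vanishes if and only if $a^n\in Z_l\Gamma$, where
$$Z_l=\{g\in G_0\mid a^j\delta_{k^l}(g)\in Z\}.$$
Let $U\subset G_0$ be non-empty and open. Given a compact subset of $G_0$, the set $\delta_{k^l}(U)$ contains a right translate of it for all large $l$. Since $\Gamma\cap G_0$ is cocompact in $G_0$, we get $\delta_{k^l}(U)(\Gamma\cap G_0)=G_0$ for large $l$. Then $U$ contains interior points of both $Z_l$ and its complement.

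We can therefore choose $l_1<l_2<\dots$ such that, for each $s$, both $Z_{l_1}\cap\dots\cap Z_{l_s}$ and $(Z_{l_1}\cap\dots\cap Z_{l_s})\setminus Z_{l_{s+1}}$ have non-empty interior. By equidistribution, $h_{l_1},\dots,h_{l_s}$ have a common zero which is not a zero of $h_{l_{s+1}}$. The ideals $(h_{l_1},\dots,h_{l_s})$ of $\cR$ thus increase strictly, a contradiction.
\end{proof}

\section{Sparse sets}

We now deduce the main theorems from two facts about generalised polynomial sets. A set $E$ is an \emph{IPS set} if there are $d_1,d_2,\ldots\in\N$ and $N_1,N_2,\ldots\in\N_0$ such that $N_t+\sum_{i\in\alpha}d_i\in E$ for all $t$ and all $\alpha\subset\{1,\dots,t\}$.

\begin{theorem}[Byszewski--Konieczny {\cite[Theorem A$'$]{BK18}}]\label{thm:IPS}
A sparse generalised polynomial set is not an IPS set.
\end{theorem}

The second fact is proved in Section \ref{sec:chains}. Let $E_C$ denote the set of real numbers $\xi>C$ at distance at most $C$ from $E$.

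\begin{theorem}\label{thm:chains}
Let $E\subset\N_0$ be a generalised polynomial set, $R$ a finite set of rationals greater than $1$, and $C\geq0$. There is $c>0$ with the following property. Suppose that $T\geq1/c$, and that $\xi_0,\dots,\xi_T\in E_C$ satisfy $\xi_{t+1}/\xi_t\in R$ for all $t<T$. Then there are $t\leq T$ and an integer $1\leq q\leq e^T$ such that
$$(1+qn)\xi_t\in E_C\qquad\text{for all integers }0\leq n\leq e^{cT}.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:C}, assuming Theorem \ref{thm:chains}]
Suppose that $E$ is infinite, and put $\nu(M)=|E\cap[0,M]|$. Let $r_-=\min R$, $r_+=\max R$ and $C'=C/(r_--1)$. Fix a large $n_0$. For each $n\in E$ with $n\geq n_0$, choose a \emph{parent} $n'\in E$ and a ratio $r\in R$ with $|n-rn'|\leq C$; then $n'<n$. If $n^{(t)}$ is the $t$-th ancestor of $n$ and $\pi_t$ is the product of the $t$ ratios used, then by induction
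\begin{equation}\label{eq:ancestor}
|n/\pi_t-n^{(t)}|\leq C'.
\end{equation}

\emph{The set $E$ has polynomial growth.} Take a large $n\in E$, and let $n^{(T)}$ be its first ancestor below $n_0$. Put $\xi_t=n/\pi_{T-t}$. By \eqref{eq:ancestor}, and since $n_0$ is large,
$$2C'+1\leq(n_0-C')/r_+\leq\xi_0\leq n_0+C'.$$
Hence all $\xi_t$ lie in $E_{C'}$, and $T\to\infty$ with $n$. Theorem \ref{thm:chains} gives at least $e^{cT}$ points of $E_{C'}$ of size $e^{O(T)}$, at mutual distances at least $2C'+1$. They are close to distinct elements of $E$. So $\nu(M)/M^\eta$ is unbounded for some $\eta>0$. Taking the points where it attains record values, we obtain $M_i\to\infty$ with
\begin{equation}\label{eq:record}
\nu(y)\leq(y/M_i)^\eta\,\nu(M_i)\qquad(1\leq y\leq M_i).
\end{equation}

\emph{The elements of $E$ cluster.} Fix $A\geq2$. Every sufficiently large $n\in E$ has an ancestor with $A\leq\pi_t<r_+A$. There are $O((\log A)^{|R|})$ possible values of $\pi_t$. If $n\leq M_i$, then $n$ is within $C'r_+A$ of $\pi_tn^{(t)}$, and $n^{(t)}\leq M_i/A+C'$. By \eqref{eq:record}, for large $i$ all but $O_A(1)$ elements of $E\cap[0,M_i]$ are covered by
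\begin{equation}\label{eq:cover}
O\big((\log A)^{|R|}A^{-\eta}\,\nu(M_i)\big)
\end{equation}
intervals of length $2C'r_+A$. The implied constant in \eqref{eq:cover} is independent of $A$.

Call $E'\subset E$ \emph{large} if $\kappa=\limsup_i|E'\cap[0,M_i]|/\nu(M_i)$ is positive. Given a large $E'$, choose $A$ so that the number of intervals in \eqref{eq:cover} is at most $\kappa\nu(M_i)/2$. In each interval, every element of $E'$ but the last is followed by another within distance $2C'r_+A$. Hence $E'\cap(E'-d)$ is large for some $d\in\N$.

Starting from $E^{(0)}=E$, we obtain large sets $E^{(t)}=E^{(t-1)}\cap(E^{(t-1)}-d_t)$. Any choice of $N_t\in E^{(t)}$ shows that $E$ is an IPS set, contrary to Theorem \ref{thm:IPS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that the series are linearly dependent. The operator $z^j(d/dz)^j$ is a monic polynomial of degree $j$ in $z\,d/dz$. Clearing denominators, we thus obtain a Mahler differential operator $\cL$ with $\cL f(N)=0$ for all large $N$. By Theorem \ref{thm:dense} and the remark before it, we may subtract a quasi-polynomial and assume that the generalised polynomial set $E=\{n\in\N_0\mid f(n)\neq0\}$ is sparse. We must show that $E$ is finite.

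For large $N$ the equation reads
\begin{equation}\label{eq:coeff}
\sum_m\sum_{i=0}^{\ell}c_{m,i}\Big(\frac{N-i}m\Big)\,f\Big(\frac{N-i}m\Big)=0,
\end{equation}
where the $c_{m,i}$ are polynomials, not all zero, and terms with $m\nmid N-i$ are omitted. Let $m_0$ be the least $m$ for which some $c_{m,i}$ is non-zero. Let $i_0$ be the least $i$ with $c_{m_0,i}\neq0$.

Let $n\in E$ be large. Since $E$ is sparse, there is $n_1\in E$ with $n-O(1)\leq n_1\leq n$ and $E\cap[n_1-\ell,n_1)=\emptyset$. Take $N=m_0n_1+i_0$ in \eqref{eq:coeff}. The terms with $m=m_0$ contribute exactly $c_{m_0,i_0}(n_1)f(n_1)$, which is non-zero. So some term with $m>m_0$ is non-zero, and $N=mn'+i$ for some $n'\in E$ and $i\leq\ell$. Thus $n=(m/m_0)n'+O(1)$, and $E$ is finite by Theorem \ref{thm:C}.

The last assertion of the theorem follows because regular sequences satisfy Mahler equations \cite{Bec94}.
\end{proof}

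\begin{proof}[Proof of Theorem \ref{thm:B}]
The kernel of a quasi-polynomial lies in a finitely generated ring. By Proposition \ref{prop:noeth} and Hilbert's basis theorem, we may therefore subtract a quasi-polynomial and assume that $f\simeq0$.

Let $E$ be the union of the supports of all sequences in the $k$-kernel of $f$. The ideal generated by these sequences is generated by finitely many of them. So $E$ is a union of finitely many of the supports, and is a sparse generalised polynomial set. The kernel is closed under the maps $g\mapsto(n\mapsto g(kn+i))$, $0\leq i<k$. Hence $n\in E$ implies $\lfloor n/k\rfloor\in E$. By Theorem \ref{thm:C}, $E$ is finite.
\end{proof}

\section{Chains in generalised polynomial sets}\label{sec:chains}

This section proves Theorem \ref{thm:chains}. A chain gives an orbit of expanding affine maps of a nilpotent group. We show that a long part of this orbit lies very close to rational cosets of a subgroup. Near a suitable point of the orbit, membership in the given set is unaffected by small moves along the coset and by dilating the displacement from it. Lemma \ref{lem:rec} then supplies the progression.

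\subsection*{Preliminaries}
Take a graded model with $\ifbra{n\in E}=\varphi(a^n)$ for $n\geq0$, and put
$$\Omega=\{a^sg\mid g\in G_\Z,\ \varphi(g)=1,\ |s|\leq C\}.$$
Then $\Omega\Gamma=\Omega$, and for $\xi>C$ we have $\xi\in E_C$ if and only if $a^\xi\in\Omega$. Let $K$ be a bounded semialgebraic fundamental domain. By the Tarski--Seidenberg theorem, $\Omega\cap K$ is semialgebraic. Fix finitely many real polynomials $P_i$ whose signs, in $\{-,0,+\}$, determine whether a point of $G$ lies in $\Omega\cap K$.

Give the variable $x_i$ weight $w_i$. Let $\cP$ be the space of polynomials on $G$ of weighted degree at most $D$. We choose $D$ so that $\cP$ contains the coordinate functions and all products of distinct $P_i$. This space is stable under translations and dilations.

For a field $\EE$ of characteristic zero, $G(\EE)$ and $\cP(\EE)$ have the obvious meaning. Let $B(\EE)$ be the group of maps
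$$\beta(z)=\delta_\lambda(z)g,\qquad\lambda=\lambda(\beta)\in\EE^\times,\ g\in G(\EE).$$
Note that $\beta(yz)=\delta_\lambda(y)\beta(z)$. Let $[\beta]$ be the matrix of the operator $P\mapsto P\circ\beta$ on $\cP(\EE)$ in the monomial basis, so that $[\beta\beta']=[\beta'][\beta]$.

Fix $x\in G(\EE)$. Every linear functional of $[\beta]$ can be written as
\begin{equation}\label{eq:functional}
\Phi(\lambda(\beta),\beta(x)),\qquad\text{where }\Phi(\lambda,y)=\sum_{j\geq0}\lambda^j\Phi_j(y),\quad\Phi_j\in\cP(\EE).
\end{equation}
Indeed, such functionals are spanned by $P(\beta(z))=P\big(\delta_\lambda(zx^{-1})\beta(x)\big)$, with $P\in\cP(\EE)$ and $z\in G(\EE)$.

Given a chain $(\xi_t)$ as in the theorem, put $x_t=\{a^{\xi_t}\}\in\Omega\cap K$. If $r=\xi_{t+1}/\xi_t$, then
$$x_{t+1}=\delta_r(x_t)\cdot\delta_r([a^{\xi_t}])[a^{\xi_{t+1}}]^{-1}.$$
The factor after the dot is bounded, because $x_t$ and $x_{t+1}$ are. Its coordinates are rational with bounded denominators. Hence $x_{t+1}=\sigma_t(x_t)$, where $\sigma_t$ lies in a finite subset of $B(\Q)$ independent of the chain, and $\lambda(\sigma_t)=r$.

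\subsection*{Initial reductions}
Suppose that the theorem is false. Choose a counterexample for each of $c=1,1/2,1/3,\dots$, and pass to an ultraproduct; see \cite{Gol98} for internal sets and transfer. In the ultrapower ${}^*\R$ we get an infinitesimal $c>0$, an infinite $T$, and an internal chain $(\xi_t)_{t\leq T}$ for which the conclusion fails. Define
\begin{align*}
I&=\{t\in{}^*\N_0\mid t/T\text{ is infinitesimal}\},\\
\cO&=\{x\in{}^*\R\mid|x|\leq e^t\text{ for some }t\in I\},\\
\fm&=\{x\in{}^*\R\mid|x|\leq e^{-t}\text{ for all }t\in I\}.
\end{align*}
Then $\cO$ is a convex subring with maximal ideal $\fm$, and $\KK=\cO/\fm$ is an ordered field. A bar denotes reduction modulo $\fm$. We have $e^{cT}\in\cO$, and every element of $\cO$ is smaller than $e^T$. The fraction field $\Q_0$ of ${}^*\Z\cap\cO$ is contained in $\cO$. We regard it as a subfield of both ${}^*\R$ and $\KK$.

Call an internal interval $J$ of indices \emph{long} if its length is not in $I$. Let $\cI(J)$ be the space of $P\in\cP(\KK)$ with $P(\bar x_t)=0$ for all $t\in J$. Fix a long $J$ for which $\cI=\cI(J)$ has the largest possible dimension. Then $\cI(J')=\cI$ for all long $J'\subset J$. Renumber the chain so that $J$ starts at $0$. Thus $I\subset J$.

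For $t\in I$ put $\beta_t=\sigma_{t-1}\cdots\sigma_0$ and $\lambda_t=\lambda(\beta_t)$, so that $x_t=\beta_t(x_0)$. The matrix $[\beta_t]$ is a product of $t$ matrices from a fixed finite set of rational matrices. Its entries have numerators and denominators at most $e^{O(t)}$, and they include the parameters of $\beta_t$. Hence $\beta_t\in B(\Q_0)$. Since $\lambda_t\geq(\min R)^t$, the increasing family $(\lambda_t)_{t\in I}$ is unbounded in $\KK$.

\begin{step}\label{step:1}
Let $\Phi(\lambda,y)=\sum_j\lambda^j\Phi_j(y)$, where $\Phi_j\in\cP(\KK)$ and not all $\Phi_j$ lie in $\cI$. Let $\Phi'$ be the sum of the terms with $\Phi_j\notin\cI$. There are $t\in I$ and a positive $\e\in\KK$ such that $\Phi'(\lambda,y)\neq0$ for all $\lambda\in\KK$ and $y\in G(\KK)$ with $\lambda\geq\lambda_t$ and $|y-\bar x_t|\leq\e$. In particular, $\Phi(\lambda_t,\bar x_t)\neq0$.
\end{step}

\begin{proof}
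Let $j$ be the largest index with $\Phi_j\notin\cI$, and lift $\Phi_j$ to a polynomial $P$ over $\cO$. Consider those $h\in{}^*\N$ for which $J$ contains $h$ consecutive indices $t$ with $|P(x_t)|\leq e^{-h}$. They form a bounded internal set. Each of them lies in $I$, since otherwise $\Phi_j\in\cI(J')=\cI$ for some long $J'\subset J$. A non-empty bounded internal subset of ${}^*\N$ has a maximum, so some positive $h\in I$ lies outside this set.

Any $h$ consecutive indices in $J$ then include one with $|P(x_t)|>e^{-h}$. So there is a fixed positive $\kappa\in\KK$ such that $|\Phi_j(\bar x_t)|\geq2\kappa$ for arbitrarily large $t\in I$. On a bounded box, all $\Phi_i$ are bounded and Lipschitz, with constants in $\KK$. For a suitable $\e$ and all these $t$, we get $|\Phi_j(y)|\geq\kappa$ whenever $|y-\bar x_t|\leq\e$. If $t$ is large enough, the term $\lambda^j\Phi_j(y)$ dominates the rest of $\Phi'$ for all $\lambda\geq\lambda_t$.
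\end{proof}

\subsection*{A rational coset}
Let $\cA$ be the $\Q_0$-span of the matrices $[\beta_t]$, $t\in I$. For a field $\EE\supset\Q_0$, let $\cA_\EE$ be their $\EE$-span.

\begin{step}\label{step:2}
There are a graded Lie subalgebra $L$ of $G$, defined over $\Q_0$, and a point $\rho\in G(\Q_0)$ with the following properties, where $\rho_t=\beta_t(\rho)$.
\begin{enumerate}
\item We have $\bar x_0\in L(\KK)\rho$.
\item If $\EE\supset\Q_0$ is a field, $t\in I$, and $\beta\in B(\EE)$ satisfies $\beta(\rho)\in L(\EE)\rho_t$, then $[\beta]\in\cA_\EE$.
\item There is a polynomial map $\psi\colon G\to G$ over $\Q_0$ whose non-empty fibres, over every field $\EE\supset\Q_0$, are the cosets $L(\EE)g$.
\end{enumerate}
\end{step}

\begin{proof}
Let $\FF$ be an algebraic closure of $\KK$, and let
$$H=\{h\in B(\FF)\mid[h]\cA_\FF\subset\cA_\FF\}.$$
This is a Zariski closed subgroup, stable under $\operatorname{Aut}(\FF/\Q_0)$. Every element of $B(\FF)$ has a unique expression
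$$h_{\lambda,g}(z)=\delta_\lambda(z\bar x_0^{-1})\,g\,\bar x_0,$$
and $h_{\lambda,g}h_{\lambda',g'}=h_{\lambda\lambda',\delta_\lambda(g')g}$.

We claim that $h_{\lambda,0}\in H$. Take a $\KK$-linear functional vanishing on $\cA_\KK$, and write it in the form \eqref{eq:functional} with $x=\bar x_0$. Then $\Phi(\lambda_t,\bar x_t)=0$ for all $t\in I$. By Step \ref{step:1}, all $\Phi_j$ lie in $\cI$. For $\lambda\in\KK^\times$, the value of the functional at $[\beta_th_{\lambda,0}]$ is therefore $\Phi(\lambda_t\lambda,\bar x_t)=0$. This proves the claim for $\lambda\in\KK^\times$. It follows for $\lambda\in\FF^\times$ by Zariski density.

Put $L=\{g\in G(\FF)\mid h_{1,g}\in H\}$. By the claim,
$$H=\{h_{\lambda,g}\mid\lambda\in\FF^\times,\ g\in L\},$$
and $L$ is a Zariski closed subgroup stable under all $\delta_\lambda$. In characteristic zero, a closed subgroup of a unipotent group is a Lie subalgebra in exponential coordinates. So $L$ is a graded subalgebra.

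For $g\in L$, the equation $z=\delta_2(z)g$ can be solved one weight at a time, because $2^{w_i}\neq1$. It has exactly one solution, and that solution lies in $L$. Conversely, every $z\in L$ solves such an equation. Hence $Y=L\bar x_0$ is the set of fixed points of the elements $h\in H$ with $\lambda(h)=2$. It follows that $Y$ and $L=YY^{-1}$ are stable under $\operatorname{Aut}(\FF/\Q_0)$. The fixed field of this group is $\Q_0$, so the subspace $L$ is defined over $\Q_0$.

Choose a graded linear complement $W$ to $L$ over $\Q_0$. Solving one weight at a time again, we can write each $g\in G$ uniquely as $l\cdot\psi(g)$ with $l\in L$ and $\psi(g)\in W$. The map $\psi$ is polynomial over $\Q_0$, which gives (3). The point $\rho=\psi(\bar x_0)$ is the only point of $Y\cap W$. It is therefore fixed by $\operatorname{Aut}(\FF/\Q_0)$ and lies in $G(\Q_0)$, which gives (1).

Finally, $H$ consists of all $h$ with $h(\rho)\in L\rho$. If $\beta\in B(\FF)$ is as in (2), then $h=\beta_t^{-1}\beta\in H$, and so $[\beta]=[h][\beta_t]\in\cA_\FF$. The maps in (2) are exactly those of the form $z\mapsto\delta_\lambda(z\rho^{-1})\,l\rho_t$ with $l\in L$. Thus (2) is a collection of polynomial identities in $\lambda$ and $l$ with coefficients in $\Q_0$. They hold over $\FF$, hence over every $\EE$.
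\end{proof}

\subsection*{Sign conditions}
Lift $\bar x_0\rho^{-1}$ to $l_0\in L(\cO)$. Then $x_0=vl_0\rho$, where the coordinates of $v$ lie in $\fm$. For $t\in I$, $1\leq\lambda\in\cO$ and $l\in L(\cO)$, put
$$y_t(\lambda,l)=\delta_\lambda(v)\,l\rho_t.$$
With $l_t=\delta_{\lambda_t}(l_0)$ we have $x_t=y_t(\lambda_t,l_t)$.

\begin{step}\label{step:3}
There are $t\in I$ and a positive $\e_1\in\cO\setminus\fm$ such that $y_t(\lambda,l)\in{}^*\Omega$ whenever
\begin{equation}\label{eq:region}
\lambda\in\cO,\quad\lambda\geq\lambda_t,\qquad l\in L(\cO),\quad|l-l_t|\leq\e_1.
\end{equation}
\end{step}

\begin{proof}
Choose a basis $[\beta_{t_1}],\dots,[\beta_{t_s}]$ of $\cA$. Extend the dual basis to $\Q_0$-linear functionals on all matrices, and denote their values at $[\beta]$ by $c_1(\beta),\dots,c_s(\beta)$. For $\beta$ as in Step \ref{step:2}(2),
\begin{equation}\label{eq:span}
P(\beta(z))=\sum_{i=1}^sc_i(\beta)P(\beta_{t_i}(z))\qquad(P\in\cP(\EE),\ z\in G(\EE)).
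\end{equation}
Take first $\EE=\KK$ and $z=\bar x_0$. Every point of $L(\KK)\rho_t$ is $\beta(\bar x_0)$ for such a $\beta$, so
\begin{equation}\label{eq:vanish}
\text{every element of $\cI$ vanishes on }L(\KK)\rho_t\qquad(t\in I).
\end{equation}
Next take $\EE={}^*\R$, $z=x_0$, and $\beta\colon z\mapsto\delta_\lambda(z\rho^{-1}l_0^{-1})\,l\rho_t$. This gives
\begin{equation}\label{eq:exact}
P(y_t(\lambda,l))=\sum_{i=1}^sc_i(\beta)P(x_{t_i})\qquad(P\in\cP({}^*\R)),
\end{equation}
where all $c_i(\beta)$ lie in $\cO$.

Let $\Sigma$ be a maximal set of indices such that $P=\prod_{i\in\Sigma}P_i$ is non-zero at some $x_t$ with $t\in I$; the empty product is allowed. By \eqref{eq:exact}, $\kappa=\max_i|P(x_{t_i})|$ is positive, although it may lie in $\fm$. On $B(\KK)$, consider the linear functional of $[\beta]$ given by
$$\sum_{i=1}^sc_i(\beta)\,\overline{P(x_{t_i})/\kappa}.$$
Write it as $\Phi(\lambda(\beta),\beta(\bar x_0))$ using \eqref{eq:functional}. It is non-zero at some $\beta_{t_i}$, so not all $\Phi_j$ lie in $\cI$. Let $\Phi'$, $t$ and $\e$ be as in Step \ref{step:1}. By \eqref{eq:exact} and \eqref{eq:vanish},
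$$\overline{P(y_t(\lambda,l))/\kappa}=\Phi(\bar\lambda,\bar l\rho_t)=\Phi'(\bar\lambda,\bar l\rho_t).$$
Since $\bar l_t\rho_t=\bar x_t$, we can choose a positive $\e_1\in\cO\setminus\fm$ such that \eqref{eq:region} implies $|\bar l\rho_t-\bar x_t|\leq\e$. Then $P\circ y_t$ has no zero in the region \eqref{eq:region}.

This region is convex. By the intermediate value theorem in ${}^*\R$, each $P_i\circ y_t$ with $i\in\Sigma$ has constant sign on it. If $i\notin\Sigma$, then by maximality $PP_i$ vanishes at all $x_{t'}$ with $t'\in I$. By \eqref{eq:exact} it vanishes at $y_t(\lambda,l)$, and so $P_i\circ y_t=0$ on the region. Thus every $P_i$ has the same sign at $y_t(\lambda,l)$ as at $x_t$. Since $x_t\in{}^*(\Omega\cap K)$, the claim follows.
\end{proof}

\subsection*{The progression}

\begin{step}
Theorem \ref{thm:chains} holds.
\end{step}

\begin{proof}
Fix $t$ and $\e_1$ from Step \ref{step:3}. We claim that there is a positive $\e_2\in\cO\setminus\fm$ such that, for $m\in{}^*\N\cap\cO$ and $\gamma\in{}^*\Gamma$,
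\begin{equation}\label{eq:return}
|\delta_m(x_t)\gamma-x_t|\leq\e_2\quad\Longrightarrow\quad m\xi_t\in{}^*E_C.
\end{equation}
Put $z=\delta_m(x_t)\gamma$ and $\rho'=\delta_m(\rho_t)\gamma$, and suppose that $|z-x_t|\leq\e_2\leq1$. The coordinates of $\gamma$ then lie in $\cO$, and
$$z=\delta_{m\lambda_t}(v)\,\delta_m(l_t)\,\rho'.$$
The first factor is $0$ modulo $\fm$. Hence $\psi(z)\equiv\psi(\rho')$ modulo $\fm$, and likewise $\psi(x_t)\equiv\psi(\rho_t)$.

The map $(m,\gamma)\mapsto\psi(\delta_m(\rho_t)\gamma)$ is polynomial over $\Q_0$. So there is $b\in{}^*\N\cap\cO$, independent of $m$ and $\gamma$, such that $\psi(\rho')$ and $\psi(\rho_t)$ lie in $b^{-1}\,{}^*\Z^d$. Near $x_t$, the map $\psi$ is Lipschitz with a constant in $\cO$. For small enough $\e_2\notin\fm$ we get $|\psi(\rho')-\psi(\rho_t)|<1/b$, and therefore $\psi(\rho')=\psi(\rho_t)$.

It follows that $\rho'\in L(\Q_0)\rho_t$, and so $z=y_t(m\lambda_t,l)$ for some $l\in L(\cO)$. Modulo $\fm$ we have $l\equiv z\rho_t^{-1}$ and $l_t\equiv x_t\rho_t^{-1}$. Decreasing $\e_2$ within $\cO\setminus\fm$, independently of $m$ and $\gamma$, we ensure that $|l-l_t|\leq\e_1$. Step \ref{step:3} gives $z\in{}^*\Omega$. Since $z$ and $a^{m\xi_t}$ lie in the same coset of ${}^*\Gamma$, this proves \eqref{eq:return}.

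By transfer, Lemma \ref{lem:rec} applies to $g(n)=x_t^{-1}\delta_{1+n}(x_t)$. Take $N\in\cO$ larger than $e^{cT}$ and than a sufficiently large standard multiple of $1/\e_2$. We obtain an integer $q\in\cO$, hence $q\leq e^T$, such that for each $0\leq n\leq N$ the coset of $\delta_{1+qn}(x_t)$ contains a point $x_tu(n)$ within $\e_2$ of $x_t$. By \eqref{eq:return}, $(1+qn)\xi_t\in{}^*E_C$ for all these $n$. This contradicts the choice of the chain.
\end{proof}

\section{Explicit examples}

\subsection*{Several bases}
A power series is \emph{D-finite} if it satisfies a non-trivial linear differential equation over $\CC(z)$.

\begin{corollary}
Let $f$ be a generalised polynomial whose generating series is $F_1+\dots+F_s$, where each $F_i$ is D-finite or satisfies a Mahler equation in some base $k_i\geq2$. Then $f$ is ultimately a quasi-polynomial.
\end{corollary}

\begin{proof}
Let $p_1,\dots,p_r$ be primes which include all prime factors of the bases. For a series $H$, let $V_N(H)$ be the $\CC(z)$-span of the $H^{(j)}(z^m)$ with $j\leq N$ and $m\mid(p_1\cdots p_r)^N$.

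If $H$ is D-finite, boundedly many $j$ suffice to span $V_N(H)$. If $H$ satisfies a Mahler equation of order $d$ in base $k_i$, then the $O(N^{r-1})$ values of $m$ not divisible by $k_i^d$ suffice. In both cases $\dim V_N(H)=O(N^r)$. The same bound then holds for $F_1+\dots+F_s$. If $f$ were not ultimately a quasi-polynomial, Theorem \ref{thm:A} would give dimension $(N+1)^{r+1}$.
\end{proof}

For instance, a sum of automatic sequences in different bases is a generalised polynomial only if it is ultimately periodic.

\subsection*{Non-linear recursions}

\begin{example}
Suppose that sequences $f_1,\dots,f_s$ satisfy
$$f_i(kn+j)=P_{i,j}(f_1(n),\dots,f_s(n))\qquad(1\leq i\leq s,\ 0\leq j<k)$$
for some complex polynomials $P_{i,j}$. Their $k$-kernels lie in $\CC[f_1,\dots,f_s]$. By Theorem \ref{thm:B}, if $f_1$ is a generalised polynomial, then it is ultimately a quasi-polynomial. The sequences $f_2,\dots,f_s$ need not be generalised polynomials.
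\end{example}

\subsection*{Exponential sequences}

\begin{example}
Let $\lambda>1$ be rational and let $\xi>0$. By Theorem \ref{thm:C} with $R=\{\lambda\}$, the set $\{\lfloor\xi\lambda^t+1/2\rfloor\mid t\in\N\}$ is not generalised polynomial. This answers \cite[Question 2]{BK16} for rational $\lambda$; for integer $\lambda$ the answer is due to Konieczny \cite{Kon22}.
\end{example}

\section{Concluding remarks}

Theorem \ref{thm:A} excludes every linear relation among the series $F^{(j)}(z^m)$, and Theorem \ref{thm:B} excludes digit recursions which are polynomial with respect to the termwise product. We have not been able to treat relations which are polynomial with respect to the product of power series.

\begin{question}
Under the hypothesis of Theorem \ref{thm:A}, are the series $F^{(j)}(z^m)$ algebraically independent over $\CC(z)$?
\end{question}

Our arguments use the fact that each coefficient of a linear equation involves only boundedly many values of $f$. This already fails for quadratic equations, so a different method seems necessary.

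\end{document}
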